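\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{assumption}{(U) Uniformity}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\f}{\mathring{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{A Renewal Proof of the Continuity of the Escape Rate for Small Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Demers and Wright states that, for maps with Young towers, the escape rate
through a small hole and the physical quasi-invariant measure depend H\"older
continuously on the hole. We give an elementary proof that uses no spectral theory.
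Orbits are cut into independent words, the escape rate is found by solving one scalar
equation, and the quasi-invariant measure is given by an explicit formula. We also show
that the original estimate for the measures, stated for all continuous test functions, is
false for invertible maps. We prove it for bounded test functions that are H\"older along
stable leaves.
\end{abstract}

Let $f:M\circlearrowleft$ be a map with a Sinai--Ruelle--Bowen (SRB) measure $\nu$, and
suppose that orbits are removed when they reach a set $H\subset M$, the \emph{hole}. The
points still present at time $n\le\infty$ form the set
$M^n=\bigcap_{i=0}^n f^{-i}(M\setminus H)$. The \emph{escape rate} is $-\rho$, where
\[
\rho=\rho(H)=\lim_{n\to\infty}\frac1n\log\nu(M^n).
\]
Given a family of small holes $H_t$, we ask two questions.
\begin{enumerate}
\item {\bf Does $\rho(t)=\rho(H_t)$ exist, and how regular is it in $t$?}
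\item {\bf Does the surviving mass have a limiting distribution, and how regular is that
in $t$?}
\end{enumerate}

For systems with Young towers \cite{Y}, these questions are the subject of the main
theorem of Demers and Wright \cite[Theorem~1]{DW}. Its proof rests on the anisotropic
norms, Lasota--Yorke inequalities, compact embedding and spectral gap of \cite{D1}, on the
Keller--Liverani perturbation theorem \cite{KL}, and on results of \cite{DWY} that identify
the leading eigenvalue with the escape rate. Spectral perturbation is also the method used
for piecewise hyperbolic maps in \cite{DL} and for billiards in \cite{D2}. More recently,
Canestrari \cite{C} has used standard pairs to differentiate the limiting distribution of
a billiard at $t=0$, and Duvall \cite{Du} has applied operator renewal theory to open
intermittent maps.

The proof given here does without all of this machinery. Beyond the definition of a tower,
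it uses Young's distortion bound, Kac's formula and the classical renewal theorem. Its
ingredients have earlier sources. The decomposition into independent words is due to
Zweim\"uller \cite{Z} and Korepanov \cite{K}; we include a short proof, which uses the
subtraction step of \cite{KKM}. Tilting a defective renewal law is classical
\cite[Section~XI.6]{F}, as is the renewal approach to quasi-stationary distributions of
Markov chains \cite{SV}. The cuts in Section~\ref{blocks} are a two-sided version of
regeneration times such as those of \cite{CFF}. Our contribution is to combine these ideas
so that the hole does nothing but delete words, which reduces the perturbation problem to
the mean value theorem. The separate results of \cite{DW} on large holes for Anosov maps
are not considered.


\section{Statement of Results}
\label{results}

Throughout, $f$ is a $C^2$ or piecewise $C^2$ map of a Riemannian manifold $M$, with
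singularity set $\mathcal S$ and a unique SRB measure $\nu$. We write $d$ for Riemannian
distance and $N_\ve(B)=\{y:d(y,B)\le\ve\}$. The open system acts on measures by
$\f^n_*\mu(\vf)=\int_{M^n}\vf\circ f^n\,d\mu$.

A probability measure $\mu$ is \emph{quasi-invariant} if $\f_*\mu=\mathfrak r\mu$ for some
$\mathfrak r>0$. It is \emph{physical} if, in addition, the normalizations of
$\f^n_*(\psi\nu)$ converge weakly to $\mu$ for every bounded, uniformly continuous
$\psi\ge0$ that is positive on $M^\infty$. This class of initial measures contains the
class used in \cite[Theorem~2]{DWY}. Taking $\psi=1$ shows that there is at most one
physical measure.

\bigskip
\noindent{\bf A. H\"older Continuity for Small Holes}

\medskip
A family $\{H_t\}$ is \emph{well-parametrized} if $H_t$ is open for $t>0$, the set $H_0$
has Lebesgue measure zero, and, in the Hausdorff metric, $t\mapsto H_t$ is continuous and
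$\operatorname{dist}(\partial H_s,\partial H_t)\le|s-t|$.

A Young tower is built from a \emph{generalized horseshoe}, that is, a hyperbolic product
set $\Lambda$ divided into pieces $\Lambda_a$, $a\in A$, which return to $\Lambda$ at times
$R_a$ (see Section~\ref{horseshoe}). The horseshoe \emph{respects} $H$ if the following
hold.
\begin{itemize}
\item[{\bf(H.1)}] Each $f^\ell\Lambda_a$, $0\le\ell\le R_a$, lies in $H$ or is disjoint
from $H$.
\item[{\bf(H.2)}] $\Lambda\cap H=\emptyset$, and there are $\delta_0>0$, $\xi>1$ with
$d(f^n\Lambda,\mathcal S\cup\partial H)\ge\delta_0\xi^{-n}$ for all $n\ge0$.
\end{itemize}
Hypothesis {\bf(U)} of \cite{DW}, recalled in Section~\ref{horseshoe}, provides such
horseshoes with constants that do not depend on the holes.\footnote{We make two conventions
of \cite{DW} explicit. Continuity of $t\mapsto H_t$ is assumed in the introduction of that
paper and is used in its proof in the form $\operatorname{dist}(H_s,H_t)\le|s-t|$. That
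proof also takes the constants in (H.2) to be the same for all holes.}

By a \emph{stable leaf} in $M$ we mean the image under some $f^\ell$, $\ell\ge0$, of a
stable leaf of one of these horseshoes. For $0<\eta\le1$, let $[\vf]_\eta$ be the least
constant such that $|\vf(y)-\vf(y')|\le[\vf]_\eta\,d(y,y')^\eta$ whenever $y$ and $y'$ lie
on a common stable leaf.

\begin{theorem}
\label{main}
Let $\{H_t\}$ be a well-parametrized family satisfying {\bf(U)}. There are
$\delta,\zeta,C>0$ such that the following hold for all $s,t\in[0,\delta]$.
\begin{enumerate}
\item[(a)] The limit $\rho(t)$ exists, and $|\rho(s)-\rho(t)|\le C|s-t|^\zeta$.
\item[(b)] The hole $H_t$ has a unique physical quasi-invariant measure $\mu_t$, and its
eigenvalue is $e^{\rho(t)}$.
\item[(c)] For every $0<\eta\le1$ and every bounded measurable $\vf$,
\[
|\mu_s(\vf)-\mu_t(\vf)|\le C_\eta|s-t|^\zeta\bigl(|\vf|_\infty+[\vf]_\eta\bigr),
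\]
where $C_\eta$ does not depend on $s$, $t$ or $\vf$.
\end{enumerate}
\end{theorem}

In outline, we write a $\nu$-typical orbit as a sequence of independent words $w$, each
with a probability $p(w)$ and a duration $|w|$. Some words meet the hole and the others
survive. Then $\rho=-\log z$, where $z$ solves
\[
\sum_{w\text{ survives}}p(w)z^{|w|}=1 .
\]
The summands define a new law on words, and the quasi-invariant measure is obtained by
drawing the past from this law. Moving the hole affects only a set of words of small
probability, so $z$ and the new law change little.

\bigskip
\noindent{\bf B. The Class of Test Functions}

\medskip
Theorem~\ref{main} is \cite[Theorem~1]{DW} with one correction. In the sentence following
that theorem, H\"older continuity of the measures is defined to mean (c) for all
continuous $\vf$ and without the term $[\vf]_\eta$. If stable leaves are points, as for
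expanding maps, then $[\vf]_\eta=0$ and (c) gives exactly this. For invertible maps that
form of the estimate is false.

\begin{proposition}
\label{singular}
In the setting of Theorem~\ref{main}, suppose that $f$ is injective and $\nu(H_t)>0$. Then
\[
\sup\bigl\{|\mu_t(\vf)-\mu_0(\vf)|:\vf\in C^0(M),\ |\vf|_\infty\le1\bigr\}=2 .
\]
\end{proposition}

The weak norm in which \cite{DW} proves continuity involves only test functions that are
H\"older along stable leaves, so (c) is also the kind of estimate which that argument
supports.

\medskip
\noindent{\bf The periodic Lorentz gas.}
Condition {\bf(U)} holds for the finite horizon Lorentz gas with the holes of \cite{DWY};
see \cite[Section~3.5]{DW}. Both results above therefore apply to it. In this case the
singularity of $\mu_t$, which underlies Proposition~\ref{singular}, is already in
\cite[Theorem~3(a)]{DWY}.


\section{Proof of Proposition~\ref{singular}}

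We have $\nu(H_0)=0$ by Lemma~\ref{boundary} below, so $\mu_0=\nu$. The set
$B=\bigcup_{n\ge1}f^nH_t$ is forward invariant and has positive $\nu$-measure. Since $\nu$
is ergodic, $\nu(B)=1$. On the other hand, quasi-invariance and injectivity give
\[
\mu_t(f^nH_t)=e^{-n\rho(t)}\mu_t(M^n\cap H_t)=0\qquad(n\ge1).
\]
Thus $\mu_t$ and $\mu_0$ are mutually singular probability measures, and their difference
has norm $2$. \qed


\section{Proof of Theorem~\ref{main}}

Sections~\ref{horseshoe} and~\ref{words} set up the independent words, and
Sections~\ref{renewal} and~\ref{holder} deduce the theorem. One point concerning
aperiodicity is postponed to Section~\ref{blocks}. The letter $C$ denotes constants
independent of $s$ and $t$. Sums over the indices $j$ and $\ell$ start at $0$.

\subsection{Generalized horseshoes}
\label{horseshoe}

A generalized horseshoe is defined by conditions (P1)--(P5) of \cite[Section~1.1]{Y}. The
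compact set $\Lambda$ is the intersection of a continuous family of unstable leaves with a
continuous family of stable leaves (P1). Up to a null set on each unstable leaf, it is the
disjoint union of countably many sets $\Lambda_a$, each a union of stable leaves of
$\Lambda$, and $T=f^{R_a}$ maps $\Lambda_a$ onto a union of unstable leaves of $\Lambda$
(P2). The remaining conditions, with constants $C_0$ and $\alpha<1$, are contraction along
stable leaves (P3), backward contraction and bounded distortion along unstable leaves
(P4), and absolute continuity of the stable holonomy, with the usual Jacobian (P5).

\begin{assumption}
For all sufficiently small $s,t\ge0$ there is a generalized horseshoe that respects $H_s$
and $H_t$ and has $\gcd\{R_a\}=1$. On each of its unstable leaves, $\Lambda$ has Riemannian
measure at least $\kappa$, and the set with return time greater than $n$ has measure at
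most $C\theta^n$. The constants $\kappa>0$, $\theta<1$, $C$, $C_0$, $\alpha$, $\delta_0$,
$\xi$ do not depend on $s$ and $t$.
\end{assumption}

We need two standard facts about these horseshoes.

\medskip
\noindent\emph{Coding.}
For $\mathbf a\in A^\Z$, let $\pi(\mathbf a)\in\Lambda$ be the point common to the closures
of the nested sets $T^k(\Lambda_{a_{-k}}\cap\dots\cap T^{-2k}\Lambda_{a_k})$. By (P3) and
(P4), the image of the $k$th set under $f^\ell$, $0\le\ell<R_{a_0}$, has diameter at most
$C\alpha^k$. By (H.2), each iterate of $f$ is continuous on $\Lambda$. Hence $\pi$ is well
defined and $\pi(\sigma\mathbf a)=f^{R_{a_0}}\pi(\mathbf a)$, where $\sigma$ is the shift.
The future $(a_i)_{i\ge0}$ determines the stable leaf of $\pi(\mathbf a)$, and the past
$(a_i)_{i<0}$ determines its unstable leaf.

\medskip
\noindent\emph{Distortion.}
Fix an unstable leaf $\gamma$. Let $m$ be the law on $A^\N$ of the $T$-itinerary of a point
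of $\gamma\cap\Lambda$ chosen with normalized Riemannian measure. By \cite[Lemma~1]{Y}, the
inverse branches of the shift have Jacobians $g_a>0$ such that
\begin{equation}
\label{distortion}
m(aB)=\int_Bg_a\,dm\quad(B\subset A^\N),\qquad\Lip(\log g_a)\le K .
\end{equation}
Here two sequences are at distance $\beta^n$ if they share exactly $n$ initial letters, and
the constants $K$ and $\beta<1$ depend only on $C_0$ and $\alpha$.

\subsection{From horseshoes to independent words}
\label{words}

Let $W$ be a countable set of \emph{words}, with integer lengths $|w|\ge1$ and
probabilities $p(w)>0$. Give $\omega=(w_i)\in W^\Z$ the product law $\PP=p^\Z$. Let
$x:W^\Z\to M$ satisfy $x(\sigma\omega)=f^{|w_0|}x(\omega)$, and write
$x_\ell=f^\ell\circ x$. We call these data a \emph{model} if the following hold.
\begin{itemize}
\item[{\bf(W1)}] $\E z_*^{|w_0|}\le C$ for some $z_*>1$.
\item[{\bf(W2)}] $\E\sum_{\ell<|w_0|}\vf(x_\ell)=\bar R\,\nu(\vf)$ for bounded measurable
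$\vf$, where $\bar R=\E|w_0|$.
\item[{\bf(W3)}] If $\omega$ and $\omega'$ agree for $|i|\le k$ and $0\le\ell<|w_0|$, then
$d(x_\ell(\omega),x_\ell(\omega'))\le C\alpha^k$. If they agree for all $i\ge0$, these two
points lie on a common stable leaf.
\end{itemize}
In any model, (W2) gives
\begin{equation}
\label{hit}
\PP\bigl(x_\ell\in B\text{ for some }0\le\ell<|w_0|\bigr)\le\bar R\,\nu(B)\le C\nu(B).
\end{equation}

\begin{lemma}[cf.\ \cite{Z,K}]
\label{regeneration}
Take a horseshoe from {\bf(U)}. Let $W$ be the set of nonempty finite strings over $A$, let
$|w|$ be the sum of the return times of the letters of $w$, and let
$x(\omega)=\pi(\cdots w_{-1}.w_0w_1\cdots)$. There is a law $p$ which makes this a model,
with $C$ and $z_*$ independent of the horseshoe.
\end{lemma}

\begin{proof}
Fix $L>K/(1-\beta)$, and then $c>0$ so small that $K+\beta L\le(1-ce^L)L$. Starting from
$\tilde h_\emptyset=1$, define recursively
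\[
h_{wa}(y)=\tilde h_w(ay)\,g_a(y),\qquad p(wa)=c\,m(h_{wa}),\qquad
\tilde h_{wa}=h_{wa}-p(wa).
\]
By induction, $\tilde h_w>0$ and $\Lip(\log\tilde h_w)\le L$. Indeed, these properties give
$\Lip(\log h_{wa})\le K+\beta L\le L$, and so $p(wa)\le ce^L\inf h_{wa}$. Subtracting this
constant preserves positivity and multiplies the Lipschitz constant of the logarithm by at
most $(1-ce^L)^{-1}$.

Write $w_*$ for the push-forward by $y\mapsto wy$. By \eqref{distortion},
\[
w_*(\tilde h_wm)=\sum_ap(wa)\,(wa)_*m+\sum_a(wa)_*(\tilde h_{wa}m),
\]
and the last sum carries the fraction $1-c$ of the mass. Iterating from the empty word
gives $m=\sum_{w\in W}p(w)\,w_*m$. Hence $p$ is a probability. Substituting this identity
into itself repeatedly shows that $w_0w_1\cdots$ has law $m$.

The numbers $m(h_{wa})=\int_{[a]}\tilde h_w\,dm$ are at most $e^Lm[a]\,m(\tilde h_w)$, and
their sum over $a$ is $m(\tilde h_w)$. So for $z\ge1$,
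\[
\sum_az^{R_a}m(h_{wa})\le\Theta(z)\,m(\tilde h_w),\qquad
\Theta(z)=1+e^L\sum_am[a]\,(z^{R_a}-1).
\]
The words with $n$ letters therefore contribute at most $c(1-c)^{n-1}\Theta(z)^n$ to
$\E z^{|w_0|}$. By {\bf(U)}, $\Theta(z)\to1$ uniformly as $z\downarrow1$, which proves (W1).

The left side of (W2) defines a measure of mass $\bar R$, which is $f$-invariant because
$\PP$ is $\sigma$-invariant. Given the past, $x$ lies on a fixed unstable leaf, and its law
is the holonomy image of normalized Riemannian measure on $\gamma\cap\Lambda$. This law is
absolutely continuous by (P5). The invariant measure thus has absolutely continuous
conditional measures on unstable manifolds, and it equals $\bar R\nu$ by uniqueness of the
SRB measure. Finally, (W3) is inherited from $\pi$.
\end{proof}

\begin{lemma}
\label{boundary}
There is $\zeta>0$ such that for all small $s,t$ and all $\ve>0$,
\[
\nu(N_\ve(\partial H_t))\le C\ve^{2\zeta}\qquad\text{and}\qquad
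H_s\triangle H_t\subset N_{|s-t|}(\partial H_t).
\]
In particular, $H_t\subset N_t(\partial H_0)$ and $\nu(H_t)\le Ct^{2\zeta}$.
\end{lemma}

\begin{proof}
Use the model of a horseshoe respecting $H_t$. If $x_\ell\in N_\ve(\partial H_t)$ with
$\ell<|w_0|$, then $\ve\xi^{|w_0|}/\delta_0\ge1$ by (H.2). So (W2) bounds
$\nu(N_\ve(\partial H_t))$ by $\E\bigl[|w_0|(\ve\xi^{|w_0|}/\delta_0)^{2\zeta}\bigr]$, and
it suffices to choose $\zeta$ with $\xi^{2\zeta}<z_*$.

If $d(y,\partial H_t)>|s-t|$, then a fixed ball about $y$ misses $\partial H_u$ for all $u$
between $s$ and $t$. This ball lies either inside $H_u$ or outside it. As $d(y,H_u)$ is
continuous in $u$, the same alternative holds throughout, so $y\notin H_s\triangle H_t$.
The last assertion follows because the null set $H_0$ is contained in its boundary.
\end{proof}

We say that a model is \emph{adapted} to $H$ if it has two further properties.
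\begin{itemize}
\item[{\bf(W4)}] For $0\le\ell<|w_0|$, whether $x_\ell\in H$ depends only on $w_0$ and
$\ell$. When it does lie in $H$, we say that \emph{level $\ell$ of $w_0$ is in $H$}. A word
with no level in $H$ \emph{survives}.
\item[{\bf(W5)}] The lengths of the surviving words have greatest common divisor $1$.
\end{itemize}

\begin{proposition}
\label{adapted}
If $\delta$ is small, then for all $s,t\in[0,\delta]$ there is a model adapted to both $H_s$
and $H_t$, with $C$ and $z_*$ independent of $s$ and $t$.
\end{proposition}

Apply Lemma~\ref{regeneration} to the horseshoe of the pair $s,t$. Then (W4) follows from
(H.1), which passes to the closure of $\Lambda_a$ by (H.2). This already proves the
proposition when the return times of the branches avoiding each hole have gcd $1$, as is
arranged for billiards in \cite[Proposition~2.2]{DWY}. Condition {\bf(U)} only asserts this
for the set of all branches, and we treat the general case in Section~\ref{blocks}.

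\subsection{The escape rate and the quasi-invariant measure}
\label{renewal}

Fix a model from Proposition~\ref{adapted}, and let $H$ be either of the two holes. Let
$\tau(w)$ be the first level of $w$ in $H$, with $\tau(w)=|w|$ if $w$ survives. Put
$\bar z=z_*^{1/3}$ and
\[
G(z)=\sum_{w\text{ survives}}p(w)z^{|w|}.
\]
By \eqref{hit} and Lemma~\ref{boundary}, $G(1)\ge1-C\delta^{2\zeta}\ge1/\bar z$ once
$\delta$ is small. Then $G(1)\le1\le G(\bar z)$, and $G'\ge1/\bar z$ on $[1,\bar z]$. From
now on $z$ is the unique solution of $G(z)=1$ in this interval. Thus
\[
q(w)=p(w)z^{|w|}\,1_{\{w\text{ survives}\}}
\]
is a probability on $W$, with finite mean length $\bar R_q$.

Let $\E^-$ denote expectation when the words $w_i$ are independent, with law $q$ for $i<0$
and law $p$ otherwise. Define $\E^+$ in the same way, with law $q$ for $i>0$. Let $J(w)$ be
the set of levels $j$ such that none of the levels $j,\dots,|w|-1$ of $w$ is in $H$. Define
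measures on $M$ by
\begin{equation}
\label{lambda}
\lambda(\vf)=\E^-\sum_{\ell<\tau(w_0)}z^\ell\vf(x_\ell),\qquad
\lambda^+(\psi)=\E^+\sum_{j\in J(w_0)}z^{|w_0|-j}\psi(x_j).
\end{equation}
Both have mass between $1/\bar z$ and $C$. The first is carried by $M\setminus H$, and the
second by $M^\infty$.

\begin{lemma}
\label{limit}
We have $\f_*\lambda=z^{-1}\lambda$. For bounded, uniformly continuous $\psi$ and $\vf$,
\[
\lim_{n\to\infty}z^n\int_{M^n}\psi\cdot\vf\circ f^n\,d\nu
=\frac{\lambda^+(\psi)\,\lambda(\vf)}{\bar R\,\bar R_q}.
\]
\end{lemma}

\begin{proof}
For the first claim we may assume that $\vf=0$ on $H$. The sum in \eqref{lambda} telescopes:
\[
z\,\f_*\lambda(\vf)-\lambda(\vf)
=\E^-\bigl[z^{\tau(w_0)}\vf(x_{\tau(w_0)})\bigr]-\E^-\vf(x).
\]
Only surviving $w_0$ contribute to the first term on the right. For these,
$x_{\tau(w_0)}=x\circ\sigma$, and the factor $z^{|w_0|}$ changes the law of $w_0$ from $p$
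to $q$. So the two terms cancel.

For the limit, consider an orbit that starts at level $j$ of $w_0$. After $n$ steps it is at
level $\ell$ of $w_N$, where
\[
j+n=|w_0|+\dots+|w_{N-1}|+\ell,\qquad0\le\ell<|w_N|.
\]
For bounded functions $\Psi,\Phi$ of a sequence and a level, put
\[
I_n(\Psi,\Phi)=z^n\,\E\sum_{j<|w_0|}1_{M^n}(x_j)\,\Psi(\omega,j)\,\Phi(\sigma^N\omega,\ell).
\]
The formulas \eqref{lambda} make sense for such functions too. By (W2), we must show that
\begin{equation}
\label{goal}
I_n(\Psi,\Phi)\to\lambda^+(\Psi)\lambda(\Phi)/\bar R_q
\end{equation}
when $\Psi(\omega,j)=\psi(x_j(\omega))$ and $\Phi(\omega,\ell)=\vf(x_\ell(\omega))$.

Suppose first that $\Psi$ and $\Phi$ depend on $\omega$ only through $w_{-k},\dots,w_k$. The
terms with $N\le2k$ require $n<S:=|w_0|+\dots+|w_{2k}|$. They contribute at most
$|\Psi|_\infty|\Phi|_\infty\E[|w_0|z^S1_{\{S>n\}}]$, which tends to $0$ by (W1).

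If $N>2k$, then $x_j\in M^n$ exactly when $j\in J(w_0)$, the words $w_1,\dots,w_{N-1}$
survive, and $\ell<\tau(w_N)$. The factorization
$z^n=z^{|w_0|-j}z^{|w_1|}\cdots z^{|w_{N-1}|}z^\ell$ changes the law of the middle words to
$q$. Moreover, $\Psi$ and $\Phi$ are evaluated on disjoint sets of words. These terms
therefore add up to the convolution $(a*u*b)_n$, where
\begin{align*}
a_i&=\E^+\sum_{j\in J(w_0)}z^{|w_0|-j}\,\Psi(\omega,j)\,1_{\{|w_0|+\dots+|w_k|-j=i\}},\\
b_i&=\E^-\sum_{\ell<\tau(w_0)}z^\ell\,\Phi(\omega,\ell)\,
 1_{\{|w_{-k}|+\dots+|w_{-1}|+\ell=i\}},
\end{align*}
and $u_i$, which accounts for $w_{k+1},\dots,w_{N-k-1}$, is the probability that $i$ is a
partial sum of the lengths of independent words with law $q$ (so $u_0=1$). These lengths
have gcd $1$ and mean $\bar R_q$, so the renewal theorem \cite{EFP} gives
$u_i\to1/\bar R_q$. The series $\sum a_i=\lambda^+(\Psi)$ and $\sum b_i=\lambda(\Phi)$
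converge absolutely, and \eqref{goal} follows by dominated convergence.

In particular, $I_n(1,1)$ is bounded. Since
$|I_n(\Psi,\Phi)|\le|\Psi|_\infty|\Phi|_\infty I_n(1,1)$, the convergence \eqref{goal}
extends to uniform limits of the functions just considered. By (W3), these include
$\psi(x_j)$ and $\vf(x_\ell)$.
\end{proof}

Taking $\psi=\vf=1$ shows that $\rho(H)$ exists and equals $-\log z$. If $\psi\ge0$ is
positive on $M^\infty$, then $\lambda^+(\psi)>0$. Uniformly continuous test functions
suffice for weak convergence, so the normalizations of $\f_*^n(\psi\nu)$ converge weakly to
the quasi-invariant measure $\lambda/\lambda(1)$. This proves (b) and the existence claim in
(a). It also shows that $z$ and $\lambda/\lambda(1)$ do not depend on the model.

\subsection{H\"older continuity}
\label{holder}

We compare $H_s$ and $H_t$ in one model, marking their objects by subscripts. Put
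$\ve=|s-t|^\zeta$ and $D=\{w:\tau_s(w)\ne\tau_t(w)\}$. A word in $D$ has a level in
$H_s\triangle H_t$, so $p(D)\le C\ve^2$ by \eqref{hit} and Lemma~\ref{boundary}. By the
Cauchy--Schwarz inequality and (W1),
\begin{equation}
\label{bad}
\sum_{w\in D}p(w)\,|w|\,\bar z^{|w|}\le C\ve .
\end{equation}
Since $G_s'\ge1/\bar z$ and $G_s(z_s)=1=G_t(z_t)$, the mean value theorem gives
\[
|z_s-z_t|\le\bar z\,|G_s(z_s)-G_s(z_t)|=\bar z\,|G_t(z_t)-G_s(z_t)|\le C\ve .
\]
As $\rho(t)=-\log z_t$ and $z_t\ge1$, this proves (a).

Using \eqref{bad} on $D$, and $|z_s^\ell-z_t^\ell|\le C\ve\,\ell\bar z^\ell$ off $D$, we
also obtain
\begin{equation}
\label{weights}
\sum_w|q_s(w)-q_t(w)|\le C\ve,\qquad
\sum_wp(w)\sum_{\ell<|w|}
\bigl|z_s^\ell1_{\{\ell<\tau_s(w)\}}-z_t^\ell1_{\{\ell<\tau_t(w)\}}\bigr|\le C\ve .
\end{equation}
Couple the random sequences $\omega,\omega'$ that define $\lambda_s,\lambda_t$ as follows.
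For $i\ge0$ take $w_i=w_i'$. For each $i<0$, independently, couple $q_s$ and $q_t$ so that
$w_i\ne w_i'$ with probability at most $C\ve$. For $k\ge0$, the event that the rightmost
disagreement is at $-k-1$ has probability at most $C\ve$ and is independent of $w_0$. On
this event, (W3) gives
$|\vf(x_\ell(\omega))-\vf(x_\ell(\omega'))|\le C\alpha^{\eta k}[\vf]_\eta$ for
$\ell<|w_0|$. Changing first the weights in \eqref{lambda}, by \eqref{weights}, and then the
past, we get
\[
|\lambda_s(\vf)-\lambda_t(\vf)|\le C\ve|\vf|_\infty
+C\ve\,[\vf]_\eta\,\E\bigl[|w_0|\bar z^{|w_0|}\bigr]\sum_{k\ge0}\alpha^{\eta k}.
\]
This applies in particular to $\vf=1$. Dividing by the masses, which are at least
$1/\bar z$, proves (c).

\subsection{Proof of Proposition~\ref{adapted} in general}
\label{blocks}

The horseshoes in {\bf(U)} vary with the holes and are not assumed to mix at a uniform rate,
so their surviving branches might be periodic. (In \cite{DW} the spectral gap is tacitly
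taken to be uniform.) We avoid any further assumption by fixing the model of the horseshoe
for $s=t=0$ and grouping its words into blocks.

\medskip
\noindent\emph{Windows.}
Let $r(\omega)$ be the least $k\ge0$ such that $w_{-k},\dots,w_k$ determine which of the
points $x_\ell$, $0\le\ell<|w_0|$, lie in $H_s$ and which lie in $H_t$. The event $\{r=k\}$
depends only on these words. If $r>k$, then by (W3) one of the points is within $C\alpha^k$
of $\partial H_s\cup\partial H_t$. Hence $\PP(r>k)\le C\alpha^{2\zeta k}$ by \eqref{hit} and
Lemma~\ref{boundary}.

Both holes lie in $N_\delta(\partial H_0)$. So by (H.2), if $w_0$ is \emph{short}, meaning
that $\delta_0\xi^{-|w_0|}>\delta$, then the points avoid both holes and $r=0$. Thus
$\PP(r>0)\to0$ as $\delta\to0$. With $b=\alpha^{-\zeta}$, these two estimates give
\begin{equation}
\label{small}
\E[rb^r]\to0\quad\text{as }\delta\to0,\text{ uniformly in }s,t\le\delta .
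\end{equation}
The \emph{window} of $i\in\Z$ is the closed interval with center $i$ and radius
$r(\sigma^i\omega)$. Call $i$ a \emph{cut} if no window contains $[i-1,i]$.

\medskip
\noindent\emph{Cuts are frequent.}
If none of $1,\dots,n$ is a cut, then finitely many windows of positive radius cover
$[0,n]$. Order a minimal subcover from left to right. Its odd-numbered members are pairwise
disjoint, and so are its even-numbered members. In one of these two families the radii add
up to at least $n/4$. Prescribed disjoint windows occur independently, and at most
$n+2k+1\le4nk$ possible windows of radius $k\ge1$ meet $[0,n]$. A union bound over the
families gives
\begin{equation}
\label{cuts}
\begin{split}
\PP(\text{no cut among }1,\dots,n)&\le b^{-n/4}\prod_{k\ge1}\bigl(1+b^k\PP(r=k)\bigr)^{4nk}\\
&\le b^{-n/4}e^{4n\E[rb^r]}\le b^{-n/8}
\end{split}
\end{equation}
for small $\delta$, by \eqref{small}. In particular, the event $Z$ that $0$ is a cut has
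probability at least $1-b^{-1/8}$. By ergodicity, there are almost surely infinitely many
cuts in both directions.

\medskip
\noindent\emph{Blocks.}
Call a finite or half-infinite string of consecutive words \emph{closed} if it contains the
windows of all its positions. This property depends only on the string. A position is a cut
exactly when the half-infinite strings on its two sides are closed. A \emph{block} is a
nonempty finite closed string that is not a concatenation of two shorter closed strings.

The event that $0$ is a cut and the strings between the neighboring cuts are given blocks
$v_{-k},\dots,v_k$ says that these blocks are spelled out at the prescribed places and that
the two remaining half-infinite strings are closed. By independence, it has probability
$\PP(Z)\prod_i\hat p(v_i)$, where $\hat p(v)$ is the product of the probabilities of the
words in $v$. So, conditionally on $Z$, the blocks are independent with law $\hat p$.

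Take the blocks as the words of a new model, with lengths and the map $x$ defined by
concatenation. Property (W3) is inherited, and (W4) holds because blocks are closed. Kac's
formula states that $\E F=\E[1_Z\sum_{0\le i<N}F\circ\sigma^i]$ for integrable $F$, where
$N$ is the first positive cut. Applied to $F=\sum_{\ell<|w_0|}\vf(x_\ell)$, it gives (W2).
By \eqref{cuts} and the Cauchy--Schwarz inequality, for any $z\ge1$ the blocks made of $n$
words contribute at most
\[
Cb^{-n/16}\bigl(\E z^{2|w_0|}\bigr)^{n/2}
\]
to $\sum_v\hat p(v)z^{|v|}$. This is summable for a fixed $z>1$ close to $1$, which gives
(W1). Finally, choose finitely many letters of the fixed horseshoe whose return times have
gcd $1$. For small $\delta$ each of them is a short word, and hence a surviving block. This
gives (W5) and completes the proofs of Proposition~\ref{adapted} and
Theorem~\ref{main}. \qed

\begin{remark}
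This construction uses only the horseshoe for $H_0$ and Lemma~\ref{boundary}. Consequently
Theorem~\ref{main} remains true if {\bf(U)} is assumed only for $s=t$, and the gcd
condition only for $s=t=0$.
\end{remark}


\end{document}
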